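\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\ELU}{\ensuremath{\mathcal{ELU}}}
\newcommand{\hALC}{\ensuremath{\textit{horn}\mathcal{ALC}}}
\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Bmf}{\mathfrak{B}}
\newcommand{\Mmf}{\mathfrak{M}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\simu}{\preceq_{\textit{sim}}}
\newcommand{\horn}{\preceq_{\textit{horn}}}
\newcommand{\up}{{\uparrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of Expressive Completeness\\ for Horn Description Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
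The description logic \hALC{} is the standard Horn fragment of \ALC. Jung, Papacchini, Wolter and Zakharyaschev proved that an \ALC-concept is preserved under Horn simulations iff it is equivalent to a \hALC-concept of no greater depth, both classically and over finite structures. In this paper, we prove their theorem by writing down one Horn simulation on one finite structure and then truncating a concept. The proof needs no Ehrenfeucht-Fra\"iss\'e theorem, no unravelling, and no conversion of bounded into unbounded strategies. In addition, we show that their companion theorem for TBoxes is false as stated: both the depth bound and the finite model version fail, and equivalence to a \hALC-TBox is undecidable. We prove the classical TBox characterization without the depth bound.
\end{abstract}

\section{Introduction}

Horn description logics restrict the use of disjunction so that queries over ontologies can be answered in time polynomial in the data~\cite{HMS}. The basic such logic is \hALC, whose modal counterpart was studied by Sturm~\cite{Sturm}. Since the restriction is syntactic, one would like a semantic test for when a concept can be written in this form.

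Jung, Papacchini, Wolter and Zakharyaschev~\cite{JPWZ} provided one using \emph{Horn simulations}, which relate sets of nodes to nodes. Their expressive completeness theorem~\cite[Theorem~6]{JPWZ} says that an \ALC-concept of depth $\ell$ is preserved under Horn simulations iff it is equivalent to a \hALC-concept of depth $\le\ell$. Its proof has three stages:
\begin{enumerate}
\item[(1)] an Ehrenfeucht-Fra\"iss\'e theorem for the $\ell$-round Horn simulation game, which rests on another such theorem for the positive existential logic \ELU;
\item[(2)] the conversion of an $\ell$-round winning strategy into an unbounded one, by unravelling both structures, cutting them at depth $\ell$, and transporting the strategy;
\item[(3)] the extraction of a Horn concept, using the disjoint union of all finite structures.
\end{enumerate}

The aim of this paper is to give a simpler proof of the full theorem. We observe that, inside any finite structure, a set closed under Horn simulations is defined by a Horn concept. We apply this to the finite structure of all types of depth $\ell$, ignoring the depth of the concept obtained. We then cut the \emph{concept} at depth $\ell$, which gives a definition that is correct in all structures. Thus stages~(2) and~(3) are replaced by one induction on concepts that does not mention games, and stage~(1) shrinks to a direct check with no induction on rounds. The classical and the finite version are proved at once. The argument consists of Lemmas~\ref{lem:sound}--\ref{lem:trunc} and the proof of Theorem~\ref{thm:main}, and it uses no external results.

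The same statement is asserted for TBoxes in~\cite[Theorem~7]{JPWZ}. We do not prove that statement, because it is false. Section~\ref{sec:tbox} gives a small counterexample and determines what remains true. The results of~\cite{JPWZ} on complexity and on the guarded fragment are not considered here.

\smallskip
{\bf Related Work}. The closest work is~\cite{JPWZ}, and we know of no other proof of its theorem. The step in our Lemma~\ref{lem:hull} that shrinks a set by means of an implication is taken from the proof of~\cite[Lemma~3]{JPWZ}. We use it in the style of the Hennessy-Milner theorem~\cite{HM}. Relations between sets and nodes were used earlier by Kurtonina and de Rijke~\cite{KR}. Finite structures of bounded-depth types go back to Fine's normal forms~\cite{Fine,Moss}, and truncating a formula is the syntactic form of the familiar operation of cutting a tree. Our contribution for concepts is the way these ingredients are combined.

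Rosen~\cite{Rosen} proved modal preservation theorems over finite structures; for recent work see~\cite{ALR,BCY,WC}. Kaminski and Cuenca Grau~\cite{KC} proved undecidability of Horn rewritability for \ALC{} with functional roles. Their notion of rewriting asks for equisatisfiability over all data sets rather than logical equivalence.

\section{Preliminaries}

Let $\tau$ be a finite vocabulary of concept names $A$ and role names $R$.\footnote{This is no restriction for Theorem~\ref{thm:main}: in the proof of $(2)\Rightarrow(4)$, symbols not occurring in $C$ can be interpreted as empty.} The \emph{\ALC-concepts} are built from concept names, $\top$ and $\bot$ using $\neg$, $\sqcap$, $\sqcup$, $\to$, $\exists R$ and $\forall R$. A $\tau$-structure $\Amf$ interprets concept names as sets and role names as binary relations. For $Y\subseteq\dom(\Amf)$, we write $R[Y]$ for the set of $R$-successors of nodes in $Y$, and put
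\begin{align*}
\exists R.Y&=\{a\mid R[\{a\}]\cap Y\neq\emptyset\},\\
\forall R.Y&=\{a\mid R[\{a\}]\subseteq Y\}.
\end{align*}
Together with the Boolean operations, these define the extension $C^\Amf$ of a concept $C$. The \emph{depth} of $C$ is its quantifier nesting depth. A \emph{TBox} is a finite set of concept inclusions (CIs) $C\sqsubseteq D$, each requiring $C^\Amf\subseteq D^\Amf$. Its depth is the largest depth of its concepts.

\begin{definition}[\bf Horn concepts]
The \emph{\ELU-concepts} $L$ and the \emph{\hALC-concepts} $H$ are given by
\begin{align*}
L&::=\bot\mid\top\mid A\mid L\sqcap L\mid L\sqcup L\mid\exists R.L,\\
H&::=\bot\mid\top\mid A\mid H\sqcap H\mid L\to H\mid\exists R.H\mid\forall R.H.
\end{align*}
A \emph{\hALC-TBox} consists of CIs of the form $L\sqsubseteq H$.
\end{definition}

Unlike~\cite{JPWZ}, we allow $\bot$ in $L$. This affects neither expressive power nor depth, since $L$ simplifies to $\bot$ or to a $\bot$-free concept, and $\bot\to H$ is equivalent to $\top$.

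A \emph{simulation} from $\Bmf$ to $\Amf$ is a relation such that, whenever $b$ is related to $a$, the concept names true at $b$ are true at $a$, and each $R$-successor of $b$ is related to some $R$-successor of $a$. We write $b\simu a$ if some simulation relates $b$ to $a$. The $k$-round version $b\simu^k a$ requires the condition on concept names and, if $k>0$, that successors be matched by $\simu^{k-1}$.

\begin{definition}[\bf Horn simulation~\cite{JPWZ}]
A \emph{Horn simulation} from $\Amf$ to $\Bmf$ is a set $Z$ of pairs $(X,b)$, with $\emptyset\ne X\subseteq\dom(\Amf)$ and $b\in\dom(\Bmf)$, each of which satisfies the following for all $A$ and $R$:
\begin{itemize}
\item[--] (\emph{atom}) if $X\subseteq A^\Amf$, then $b\in A^\Bmf$;
\item[--] (\emph{forth}) if $X\subseteq\exists R.Y$, then $(Y',b')\in Z$ for some $Y'\subseteq Y$ and some $R$-successor $b'$ of $b$;
\item[--] (\emph{back}) if $b'$ is an $R$-successor of $b$, then $(Y,b')\in Z$ for some $Y\subseteq R[X]$;
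\item[--] (\emph{sim}) $b\simu a$ for all $a\in X$.
\end{itemize}
We write $X\horn b$ if some Horn simulation contains $(X,b)$. The $k$-round version $X\horn^k b$ requires $X\neq\emptyset$, (\emph{atom}), (\emph{sim}) with $\simu^k$ in place of $\simu$ and, if $k>0$, (\emph{forth}) and (\emph{back}) with $\horn^{k-1}$ in place of $Z$.
\end{definition}

By induction on $k$, $X\horn b$ implies $X\horn^k b$. A concept $C$ is \emph{preserved under Horn simulations} if $X\subseteq C^\Amf$ and $X\horn b$ always imply $b\in C^\Bmf$. Using $\horn^k$ instead defines preservation under \emph{$k$-Horn simulations}. The easy direction of the theorem is the usual induction, as in~\cite{JPWZ}.

\begin{lemma}\label{lem:sound}
Every \hALC-concept of depth $\le k$ is preserved under $k$-Horn simulations.
\end{lemma}
\begin{proof}
We use induction on the concept, for all $k$ at once. The cases $\top$ and $\sqcap$ are trivial, $\bot$ follows from $X\ne\emptyset$, and $A$ from (\emph{atom}). For $\exists R.H$ use (\emph{forth}) with $Y=H^\Amf$, and for $\forall R.H$ use (\emph{back}). Finally, let $X\subseteq(L\to H)^\Amf$ and $b\in L^\Bmf$. Induction on $L$ shows that $\simu^k$ preserves \ELU-concepts of depth $\le k$. So $X\subseteq L^\Amf$, whence $X\subseteq H^\Amf$ and $b\in H^\Bmf$.
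\end{proof}

\section{Horn Simulations from Hulls}

Fix a finite structure $\Mmf$. For a set $X$ and a node $b$, let
\begin{itemize}
\item[--] $\hull(X)$ be the least \hALC-definable superset of $X$;
\item[--] $\cone(b)$ be the least \ELU-definable set containing $b$.
\end{itemize}
They exist because $\Mmf$ is finite and both languages have $\top$ and~$\sqcap$.

\begin{lemma}\label{lem:hull}
The following is a Horn simulation from $\Mmf$ to $\Mmf$:
$$
Z=\{(X\cap\cone(b),\,b)\mid X\subseteq\dom(\Mmf),\ b\in\hull(X)\}.
$$
\end{lemma}
\begin{proof}
Let $b\in\hull(X)$ and $X_0=X\cap\cone(b)$. The set $\cone(b)\to\hull(X_0)$ is \hALC-definable and includes $X$, so it contains $b$. As $b\in\cone(b)$, we get $b\in\hull(X_0)$. That is, $b$ lies in every \hALC-definable superset of $X_0$.

Applied to $\bot$ and $A$, this gives $X_0\neq\emptyset$ and (\emph{atom}).

If $X_0\subseteq\exists R.Y$, it gives $b\in\exists R.\hull(Y)$. So $b$ has an $R$-successor $b'$ with $(Y\cap\cone(b'),b')\in Z$, which is (\emph{forth}).

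It also gives $b\in\forall R.\hull(R[X_0])$. So every $R$-successor $b'$ of $b$ has $(R[X_0]\cap\cone(b'),b')\in Z$, which is (\emph{back}).

Finally, (\emph{sim}) holds because $\{(c,a)\mid a\in\cone(c)\}$ is a simulation: $c\in A^\Mmf$ implies $\cone(c)\subseteq A^\Mmf$, and $(c,c')\in R^\Mmf$ implies $\cone(c)\subseteq\exists R.\cone(c')$.
\end{proof}

Although we shall not need it, the Ehrenfeucht-Fra\"iss\'e theorem of~\cite[Theorem~3 and Lemma~3]{JPWZ} comes out of the same check.

\begin{theorem}[\bf Ehrenfeucht-Fra\"iss\'e characterization]
Let $X\subseteq\dom(\Amf)$ and $b\in\dom(\Bmf)$. Then $b$ satisfies all \hALC-concepts of depth $\le k$ true throughout $X$ iff $X_0\horn^k b$ for some $X_0\subseteq X$. For finite $\Amf$ and $\Bmf$, the same holds for unbounded depth and $\horn$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sound} gives $(\Leftarrow)$. For $(\Rightarrow)$, let $\Mmf$ be the disjoint union of $\Amf$ and $\Bmf$. The second claim follows by restricting $Z$ to subsets of $\dom(\Amf)$ and nodes of $\Bmf$. For the first, define $\hull_k$ and $\cone_k$ using concepts of depth $\le k$. There are finitely many of these up to equivalence, so $\Mmf$ may be infinite. Read the proof of Lemma~\ref{lem:hull} with index $k$ at the current node and $k-1$ at its successors. By induction on $k$, it shows that $a\in\cone_k(b)$ implies $b\simu^k a$, and that $b\in\hull_k(X)$ implies $X\cap\cone_k(b)\horn^k b$.
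\end{proof}

\section{Expressive Completeness for Concepts}

We now prove~\cite[Theorem~6]{JPWZ}.

\begin{theorem}[\bf expressive completeness: concepts]\label{thm:main}
For an \ALC-concept $C$ of depth $\ell$, the following are equivalent, whether they are read over all structures or over finite ones:
\begin{enumerate}
\item[(1)] $C$ is equivalent to a \hALC-concept;
\item[(2)] $C$ is preserved under Horn simulations;
\item[(3)] $C$ is preserved under $\ell$-Horn simulations;
\item[(4)] $C$ is equivalent to a \hALC-concept of depth $\le\ell$.
\end{enumerate}
\end{theorem}

We first define the finite structure to which Lemma~\ref{lem:hull} is applied. Put $W_{-1}=\emptyset$, and let $W_k$ consist of all tuples $(\sigma,(U_R)_{R\in\tau})$, where $\sigma$ is a set of concept names and $U_R\subseteq W_{k-1}$. The sets $W_k$ are finite and increasing. The structure $\Mmf$ has domain $W_\ell$. In it, such a tuple satisfies exactly the names in $\sigma$ and has $U_R$ as its set of $R$-successors.

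A node $a$ of any structure has a \emph{type} $t_k(a)\in W_k$. Its component $\sigma$ is the set of names true at $a$. Its component $U_R$ is empty if $k=0$, and otherwise consists of the types $t_{k-1}(a')$ of the $R$-successors $a'$ of $a$.

The \emph{truncation} $D|_k$ of a concept $D$ fixes concept names, $\top$ and $\bot$, commutes with the Booleans, and has
\begin{align*}
(\exists R.D)|_0&=\bot,&(\exists R.D)|_{k+1}&=\exists R.(D|_k),\\
(\forall R.D)|_0&=\top,&(\forall R.D)|_{k+1}&=\forall R.(D|_k).
\end{align*}
Thus $D|_k$ has depth $\le k$, and equals $D$ if $D$ has depth $\le k$. Both \ELU{} and \hALC{} are closed under truncation.

\begin{lemma}\label{lem:trunc}
For all \ALC-concepts $D$, structures $\Amf$, nodes $a$ of $\Amf$ and $k\le\ell$, we have $a\in(D|_k)^\Amf$ iff $t_k(a)\in D^\Mmf$.
\end{lemma}
\begin{proof}
We use induction on $D$. Concept names and Booleans are immediate. For the quantifiers, $t_0(a)$ has no successors, and the $R$-successors of $t_{k+1}(a)$ are exactly the types $t_k(a')$ of the $R$-successors $a'$ of $a$.
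\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In either setting, $(4)\Rightarrow(1)$ and $(3)\Rightarrow(2)$ are immediate, and Lemma~\ref{lem:sound} gives $(1)\Rightarrow(2)$ and $(4)\Rightarrow(3)$. It remains to derive (4) over all structures from (2) over finite ones.

Let $X=C^\Mmf$. If $b\in\hull(X)$, then $X\cap\cone(b)\horn b$ by Lemma~\ref{lem:hull}, and so $b\in X$ by (2). Hence $X=\hull(X)$, that is, $C^\Mmf=H^\Mmf$ for some \hALC-concept $H$. By Lemma~\ref{lem:trunc}, for every $\Amf$ and $a$,
$$
a\in C^\Amf\ \Leftrightarrow\ t_\ell(a)\in C^\Mmf=H^\Mmf\ \Leftrightarrow\ a\in(H|_\ell)^\Amf.
$$
So $C$ is equivalent to the \hALC-concept $H|_\ell$.
\end{proof}

The passage to first-order logic is as in~\cite{JPWZ}. A bisimulation becomes a Horn simulation when each pair $(a,b)$ is replaced by $(\{a\},b)$. By the van Benthem-Rosen theorem~\cite{vB,Rosen}, a formula $\varphi(x)$ that is invariant under bisimulations over all (finite) structures is equivalent to an \ALC-concept over all (finite) structures. Hence, in both settings, $\varphi(x)$ is equivalent to a \hALC-concept iff it is preserved under Horn simulations.

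\section{Expressive Completeness for TBoxes}\label{sec:tbox}

Write $\Amf\horn\Bmf$ if every node $b$ of $\Bmf$ has $X\horn b$ for some $X\subseteq\dom(\Amf)$, and define $\Amf\horn^k\Bmf$ likewise. A TBox $\Tmc$ is \emph{preserved under global Horn simulations} if $\Amf\models\Tmc$ and $\Amf\horn\Bmf$ imply $\Bmf\models\Tmc$, and similarly for global $k$-Horn simulations. By Lemma~\ref{lem:sound}, applied to $L\to H$, every \hALC-TBox of depth $\le k$ has both properties.

It is claimed in~\cite[Theorem~7]{JPWZ} that Theorem~\ref{thm:main} holds for TBoxes and global Horn simulations. However, (1) implies neither (3) nor (4), in either setting.

\begin{example}
Let $\Tmc$ be the following TBox of depth 2:
\begin{gather*}
G\sqsubseteq\exists R.\exists R.\top,\qquad \exists R.\exists R.\top\sqsubseteq G,\\
\top\sqsubseteq\forall S.(G\sqcup\exists R.\neg A).
\end{gather*}
Given the first two CIs, the third is equivalent to $\top\sqsubseteq\forall S.\exists R.(A\to\exists R.\top)$. So $\Tmc$ is equivalent to a \hALC-TBox of depth 3.

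Let $\Bmf$ be $b_0\xrightarrow{S}b_1\xrightarrow{R}b_2$, with $A$ true at $b_2$. Let $\Amf$ consist of a copy of $\Bmf$ without $b_0$, together with
\begin{gather*}
a_0\xrightarrow{S}a_1\xrightarrow{R}a_2\xrightarrow{R}a_3,\\
c_0\xrightarrow{S}c_1\xrightarrow{R}c_2,\qquad c_1\xrightarrow{R}c_3,
\end{gather*}
where $G$ is true at $a_1$, and $A$ at $a_2$ and $c_2$. No other names hold. Then $\Amf\models\Tmc$ and $\Bmf\not\models\Tmc$. The definition gives, in turn,
$$
\{a_2\}\horn^0b_2,\quad\{a_1,c_1\}\horn^1b_1,\quad\{a_0,c_0\}\horn^2b_0.
$$
Since $b_1$ and $b_2$ have copies in $\Amf$, we obtain $\Amf\horn^2\Bmf$. So $\Tmc$ is not preserved under global 2-Horn simulations, and is not equivalent to a \hALC-TBox of depth $\le2$.
\end{example}

The argument in~\cite{JPWZ} attaches to each node at depth $\ell$ the product of the subtrees related to it. Here this gives $b_2$ an $R$-successor, after which (\emph{sim}) fails for $b_1$ and $c_1$. The next two theorems settle the remaining equivalence, that of (1) and (2). They are proved in the appendix.

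\begin{theorem}[\bf expressive completeness: TBoxes]\label{thm:tbox}
Over arbitrary structures, an \ALC-TBox is equivalent to a \hALC-TBox iff it is preserved under global Horn simulations.
\end{theorem}

\begin{theorem}\label{thm:undec}
$(i)$ It is undecidable whether an \ALC-TBox of depth $1$ is equivalent to a \hALC-TBox.

$(ii)$ Some \ALC-TBox is preserved under global Horn simulations between finite structures, but is not equivalent over finite structures to any \hALC-TBox.
\end{theorem}

Part $(i)$, in which the vocabulary is part of the input, also corrects the decidability claim for TBoxes in~\cite{JPWZ}.

\section{Conclusion and Outlook}

Expressive completeness for \hALC-concepts follows from two facts: hulls yield a Horn simulation on every finite structure, and the language is closed under truncation. Cutting a model of a TBox need not leave a model, and for TBoxes only the classical characterization without a depth bound survives. It would be interesting to know whether the proof of Theorem~\ref{thm:tbox} can remove the restriction on moves in the characterization of the Horn guarded fragment in~\cite{JPWZ}.

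\appendix

\section*{Proof of Theorem~\ref{thm:tbox}}

We use compactness and the fact that every structure has an $\omega$-saturated elementary extension~\cite{CK}. In such an extension, a set of formulas in one variable with finitely many parameters is realized whenever all its finite subsets are.

Only $(\Leftarrow)$ needs proof. Suppose $\Tmc$ is preserved under global Horn simulations. We may assume that $\Tmc$ is satisfiable and has the form $\{\top\sqsubseteq C_\Tmc\}$. Let $\Bmf$ be an $\omega$-saturated model of all CIs $L\sqsubseteq H$ entailed by $\Tmc$. By compactness, it suffices to show $\Bmf\models\Tmc$. So we construct a model $\Amf$ of $\Tmc$ with $\Amf\horn\Bmf$. Let $\Lambda(b)$ be the set of \ELU-concepts true at a node $b$ of $\Bmf$.

Take a disjoint union of models of $\Tmc$ that realizes every concept satisfiable in a model of $\Tmc$, and let $\Amf_0$ be an $\omega$-saturated elementary extension of it. Then:
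\begin{itemize}
\item[(a)] a set of concepts is realized in $\Amf_0$ if each finite subset is realized in some model of $\Tmc$;
\item[(b)] if a node $a$ of $\Amf_0$ satisfies $\Lambda(b)$, then $b\simu a$.
\end{itemize}
For (b), let $b'$ be an $R$-successor of $b$. Then $a$ satisfies $\exists R.L$ for all $L\in\Lambda(b')$, so some $R$-successor of $a$ satisfies $\Lambda(b')$. Thus the pairs in (b) form a simulation.

Fix an infinite cardinal $\kappa\ge|\dom(\Bmf)|$. We extend $\Amf_0$ in $\kappa^+$ steps, taking unions at limits. In each step, for every set $\sigma$ of concept names and all sets $U_R$ of at most $\kappa$ existing nodes, we add a fresh node with names $\sigma$ and successor sets $U_R$, provided it satisfies $C_\Tmc$. Old nodes gain no successors, so the union $\Amf$ is a model of $\Tmc$. As $\kappa^+$ is regular:
\begin{itemize}
\item[(c)] if a fresh node with at most $\kappa$ successors in $\Amf$ would satisfy $C_\Tmc$, then $\Amf$ has a node with the same concept names and the same successors.
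\end{itemize}

Put $\up b=\{a\in\dom(\Amf)\mid b\simu a\}$. Call a set \emph{basic} if it has the form $C^\Amf\cap\up b_1\cap\dots\cap\up b_n$, with $C$ an \ALC-concept and $n\geq0$, and \emph{tame} if it is a finite union of basic sets. Write $X\le b$ if $b$ satisfies all \hALC-concepts true throughout $X$.

\smallskip\noindent
\emph{Claim 1.} If $X$ is tame and $X\le b$, then $X\cap\up b\le b$.

\smallskip\noindent
\emph{Proof of claim.} Suppose $X\cap\up b\subseteq H^\Amf$. Let $P=C^\Amf\cap\bigcap_i\up b_i$ be one of the basic sets making up $X$. By (b), the set $\{C,\neg H\}\cup\Lambda(b)\cup\bigcup_i\Lambda(b_i)$ is not realized in $\Amf_0$. Nodes of $P$ satisfy $C$ and all $\Lambda(b_i)$, so (a) yields $L_P\in\Lambda(b)$ with $P\subseteq(L_P\to H)^\Amf$. For the conjunction $L$ of the finitely many $L_P$, we get $X\subseteq(L\to H)^\Amf$. Hence $b\in H^\Bmf$.

\smallskip\noindent
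\emph{Claim 2.} If $X$ is tame, then $R[X]$ is tame, and every $Y$ with $X\subseteq\exists R.Y$ has a tame subset $Y_0$ with $X\subseteq\exists R.Y_0$.

\smallskip\noindent
\emph{Proof of claim.} In each basic set, replace $C$ by $C\sqcap C_\Tmc$ and put this concept into disjunctive normal form at the top level. Also, $\up b$ is the intersection of the sets $A^\Amf$ with $b\in A^\Bmf$ and the sets $\exists S.\up b'$ with $(b,b')\in S^\Bmf$. Hence $X$ is a finite union of non-empty sets
$$
P=\alpha^\Amf\cap\bigcap_{S\in\tau}\Big(\forall S.N_S\cap\bigcap_{i\in I_S}\exists S.N_{S,i}\Big),
$$
where $\alpha$ is a conjunction of literals, $|I_S|\le\kappa$, and $N_{S,i}\subseteq N_S$ are basic. The displayed conditions include those of a disjunct of $C\sqcap C_\Tmc$, so any fresh node meeting them satisfies $C_\Tmc$.

Choose one $S$-successor from each $N_{S,i}$, and optionally one more $R$-successor from $N_R$. By (c), some node of $P$ has exactly these successors. It follows that $R[P]=N_R$. It also follows that $N_{R,i}\subseteq Y$ for some $i$, since otherwise all $R$-successors could be chosen outside $Y$. Taking unions over the sets $P$ proves the claim.

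\smallskip
Now we follow Lemma~\ref{lem:hull} and put
$$
Z=\{(X\cap\up b,\,b)\mid X\text{ is tame and }X\le b\}.
$$
If $(X_0,b)\in Z$, then $X_0$ is tame, and $X_0\le b$ by Claim~1. This gives $X_0\ne\emptyset$ and (\emph{atom}), while (\emph{sim}) holds by definition. For (\emph{back}), the set $R[X_0]$ is tame, and the concepts $\forall R.H$ show that $R[X_0]\le b'$ for every $R$-successor $b'$ of $b$. For (\emph{forth}), take $Y_0\subseteq Y$ from Claim~2. Then $b$ satisfies $\exists R.H$ whenever $Y_0\subseteq H^\Amf$, so saturation gives an $R$-successor $b'$ with $Y_0\le b'$, and $(Y_0\cap\up b',b')\in Z$.

Finally, if $H$ is true throughout $\Amf$, then $\Tmc\models\top\sqsubseteq H$ by (a). So $\dom(\Amf)\le b$ for every $b$, and $\Amf\horn\Bmf$. \qed

\section*{Proof of Theorem~\ref{thm:undec}}

$(i)$ A two-counter machine $M$ is a finite directed graph of states. Each edge carries, for each counter $k\in\{1,2\}$, one of the partial operations \emph{keep} ($n\mapsto n$), \emph{inc} ($n\mapsto n+1$), \emph{dec} ($n+1\mapsto n$) and \emph{zero} ($0\mapsto0$). Given $M$ and states $s,h$, it is undecidable whether the configuration $(h,0,0)$ is reachable from $(s,0,0)$~\cite{Minsky}. By subdividing edges, we may assume that there are no loops, parallel edges or cycles of length two.

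For a configuration $\gamma=(i,n_1,n_2)$, put
$$
K_\gamma=\exists R^{n_1}.P_i^1\sqcap\exists R^{n_2}.P_i^2,
$$
where $\exists R^n$ stands for $n$ nested quantifiers. We abbreviate $K_{(s,0,0)}$ and $K_{(h,0,0)}$ to $K_s$ and $K_h$. For each edge $j\to i$ and counter $k$, the TBox $\Tmc_M$ contains the CI for the corresponding operation:
\begin{align*}
\textit{keep}&:\quad A_i\sqcap P_j^k\sqsubseteq P_i^k,\\
\textit{inc}&:\quad A_i\sqcap P_j^k\sqsubseteq\exists R.P_i^k,\\
\textit{dec}&:\quad A_i\sqcap\exists R.P_j^k\sqsubseteq P_i^k,\\
\textit{zero}&:\quad\top\sqsubseteq\forall S.(A_i\sqcap P_j^k\to P_i^k).
\end{align*}
For all states $i$ and $j\ne i$, it also contains
\begin{gather*}
A_i\sqsubseteq\forall R.A_i,\quad\exists S.G\sqsubseteq\forall S.G,\quad\exists S.K_h\sqsubseteq\exists S.F_i,\\
F_i\sqsubseteq P_i^1\sqcap P_i^2\sqcap\exists R.F_i,\qquad F_i\sqcap A_j\sqsubseteq\bot.
\end{gather*}
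Its only non-Horn CI is
\begin{equation}\label{eq:nonhorn}
\exists S.K_s\sqsubseteq\exists S.\big(G\sqcup K_h\sqcup\textstyle\bigsqcap_i\neg A_i\big).
\end{equation}
Thus $\Tmc_M$ has depth 1. The next two claims prove $(i)$.

\smallskip\noindent
\emph{Claim 1.} If $(h,0,0)$ is reachable, then $\Tmc_M$ is equivalent to a \hALC-TBox.

\smallskip\noindent
\emph{Proof of claim.} Fix a run from $(s,0,0)$ to $(h,0,0)$. For each of its steps $\gamma\to\gamma'$, with $\gamma'$ in state $i$, consider the Horn CI
\begin{multline}\label{eq:step}
\exists S.K_s\sqcap\exists S.K_\gamma\sqsubseteq{}\\
\exists S.\big((A_i\to K_{\gamma'})\sqcap\textstyle\bigsqcap_{j\ne i}(A_j\to G)\big).
\end{multline}
It follows from $\Tmc_M$. Indeed, at a node satisfying its left-hand side, \eqref{eq:nonhorn} leaves three cases.
\begin{itemize}
\item[--] Some $S$-successor satisfies no $A_j$. It is a witness for the right-hand side.
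\item[--] Some $S$-successor satisfies $K_h$. Then some $S$-successor satisfies $F_i$, and it is a witness.
\item[--] Some $S$-successor satisfies $G$. Then all do, and the one in $K_\gamma$ is a witness: if it satisfies $A_i$, then so do its $R$-descendants, and the CIs of the edge yield $K_{\gamma'}$.
\end{itemize}
Conversely, the CIs \eqref{eq:step} entail \eqref{eq:nonhorn}. Suppose they hold and $b$ violates \eqref{eq:nonhorn}. Then each $S$-successor of $b$ satisfies $\neg G$ and some $A_j$. So a witness for \eqref{eq:step} at $b$ satisfies $A_i$, and hence $K_{\gamma'}$. By induction along the run, $b$ satisfies $\exists S.K_h$, a contradiction. We can therefore replace \eqref{eq:nonhorn} by the finitely many CIs \eqref{eq:step}.

\smallskip\noindent
\emph{Claim 2.} If $(h,0,0)$ is not reachable, then $\Tmc_M$ is not preserved under global Horn simulations.

\smallskip\noindent
\emph{Proof of claim.} Add a counter value $*$, which an operation returns when it is undefined or is applied to $*$. For $\gamma=(j,n_1,n_2)$ and a state $i$, let $f_i(\gamma)$ be $\gamma$ if $i=j$, the result of the edge $j\to i$ if there is one, and $(i,*,*)$ otherwise. Let $\Delta$ be the closure of $\{(s,0,0)\}$ under all $f_i$. Its members without $*$ are reachable, so $(h,0,0)\notin\Delta$.

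For $\gamma\in\Delta$ and states $i$, we label infinite $R$-paths, with positions $0,1,\dots$, as follows:
\begin{itemize}
\item[--] $p_\gamma$, for $\gamma=(j,n_1,n_2)$, has $A_j$ everywhere and $P_j^k$ at position $n_k$ only (nowhere if $n_k=*$);
\item[--] $x_i$ has $A_i$, $F_i$, $P_i^1$ and $P_i^2$ everywhere;
\item[--] $y_{\gamma,i}$ has $G$ everywhere, together with the labels of $p_\gamma$ and of $p_{f_i(\gamma)}$.
\end{itemize}
At each position, the labels of $p_{f_i(\gamma)}$ are exactly those common to $x_i$ and $y_{\gamma,i}$. Let $\Bmf$ have an unlabelled root $b$ with $S$-edges to the starts of all $p_\gamma$. Let $\Amf$ have an unlabelled root $a$ with $S$-edges to the starts of all $x_i$ and, for each $i$, an unlabelled root $a_i$ with $S$-edges to the starts of all $y_{\gamma,i}$.

The node $b$ violates \eqref{eq:nonhorn}. We check that $\Amf\models\Tmc_M$. The CIs for edges are vacuous on $x_i$. On $y_{\gamma,i}$, with $\gamma$ in state $j$, only an edge between $j$ and $i$ matters. The CIs for $j\to i$ hold by the definition of $f_i$. If instead $i\to j$ is an edge, then $f_i(\gamma)=(i,*,*)$ and its CIs are vacuous. The root $a$ has $S$-successors in $K_h$ and in every $F_i$, and none in $G$. All $S$-successors of $a_i$ are in $G$, and none is in $K_h$. The remaining CIs are immediate.

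Let $Z$ relate the set $X$ of all roots of $\Amf$ to $b$. Let it also relate the set consisting of the $n$th nodes of $x_i$ and $y_{\gamma,i}$ to the $n$th node of $p_{f_i(\gamma)}$, for all $n,\gamma,i$. The latter pairs satisfy the four conditions, by the observation on labels and because successors on paths are unique. At $(X,b)$, (\emph{atom}) is trivial and only the role $S$ matters. If $X\subseteq\exists S.Y$, then $Y$ contains the start of some $x_i$ and, for this $i$, the start of some $y_{\gamma,i}$. This gives (\emph{forth}). Condition (\emph{back}) holds because $\gamma=f_j(\gamma)$ for the state $j$ of $\gamma$. Condition (\emph{sim}) holds because the labels of $p_\gamma$ are included in those of $x_j$ and of every $y_{\gamma,i}$. Every node of $\Bmf$ occurs in $Z$, so $\Amf\horn\Bmf$. This proves the claim.

\smallskip
$(ii)$ Entailment between \ALC-TBoxes is decidable and coincides with entailment over finite structures~\cite{BHLS}. So the set of TBoxes equivalent to a \hALC-TBox is recursively enumerable, and is the same in both settings. The set of TBoxes that fail to be preserved under some global Horn simulation between finite structures is also recursively enumerable, by exhaustive search. The two sets are disjoint by Lemma~\ref{lem:sound}. By $(i)$ they cannot be complementary, and any TBox in neither set is as required. \qed

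\end{document}
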